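# A Short Proof of Wilks' Theorem for Robust Empirical Likelihood, with Application to Regression Discontinuity Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust empirical likelihood, due to Fang, Guo, Hong and Qiao (2025), builds a bias correction into the weights of a local linear smoother. Their main theorem gives the resulting ratios a $\chi^2_1$ limit when the main and pilot bandwidths satisfy $h/b\to\kappa\in[0,1]$. We give a short, self-contained proof. Two explicit test points trap the likelihood ratio near a squared self-normalized sum, and that sum is controlled by polynomial reproduction and crude bounds on the weights. No multiplier equation is solved, and no equivalent kernel or limiting variance is computed. For $\kappa>0$ we prove the theorem exactly as stated. For $\kappa=0$ we show that the printed statement is false, and prove it under two mild provisos, neither of which can be deleted. The same argument covers sharp and fuzzy regression discontinuity designs.

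## 1 Introduction

Empirical likelihood (EL) yields confidence sets calibrated by a chi-squared law without a variance estimate (Owen, 1988, 2001). In nonparametric regression, smoothing bias disturbs this calibration. Chen and Qin (2000) avoided the problem by undersmoothing, as did Otsu, Xu and Matsushita (2015) for regression discontinuity designs (RDD). Building on Calonico, Cattaneo and Titiunik (2014), Fang, Guo, Hong and Qiao (2025), hereafter FGHQ, instead absorbed a bias estimate into the weights. Their Theorem 2 asserts that two such constructions satisfy Wilks' theorem. In this paper, we give a simpler proof of it.

Earlier arguments relevant to this theorem are of two kinds. The first follows Owen, and includes the proof in FGHQ, the only proof of the theorem that we know. It bounds a Lagrange multiplier, expands the multiplier and then expands the ratio. It also replaces the weights by equivalent kernels, using cited expansions of local polynomial estimators. For each construction, the limiting variance is then identified twice, in the numerator and in the denominator. The general theorems of Hjort, McKeague and Van Keilegom (2009) and Peng and Schick (2013) can replace the multiplier steps, but leave the analysis of the weights to be done.

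The second kind works directly with the EL probabilities and compares EL with its Euclidean version; see Owen (2001), Duchi, Glynn and Namkoong (2021) and Namkoong (2026). We borrow this viewpoint. We also borrow the practice of conditioning on the design and normalizing by the finite-sample variance (Calonico, Cattaneo and Farrell, 2018; Armstrong and Kolesár, 2018), together with textbook bounds on local polynomial weights (Tsybakov, 2009, Section 1.6).

The paper contributes in three ways. First, it reduces the theorem to two elementary lemmas and Lyapunov's central limit theorem, treating both constructions and all values of $\kappa$ together. Second, it shows by counterexamples that the hypotheses need repair when $\kappa=0$, and supplies the repair. Third, it derives the RDD theorems from the same lemmas by splitting the ratio exactly across the cutoff. This avoids both the joint expansion in the multiplier and nuisance parameter and the results that FGHQ import from Calonico et al. (2014).

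Section 2 recalls the ratios and the conditions. Section 3 states the two lemmas and the main theorem. Section 4 treats RDD, and Section 5 concludes. The proofs are in the appendix, where Appendix A alone proves the main theorem.

## 2 Preliminaries

### 2.1 Methodological background

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent and identically distributed, with
$$Y_i=m(X_i)+\varepsilon_i,\qquad E(\varepsilon_i\mid X_i)=0,\qquad E(\varepsilon_i^2\mid X_i)=\sigma^2(X_i).$$
The covariate has density $f$ on an interval. We translate it so that the point of interest, an interior point, is $0$.

Put $\rho_p(u)=(1,u,\dots,u^p)^\top$. For a kernel $K$, a bandwidth $r$ and a point $t$, write $u_i=(X_i-t)/r$ and
$$\mathbf G_{p,r}(t)=\frac1{nr}\sum_{i}K(u_i)\rho_p(u_i)\rho_p(u_i)^\top,\qquad \omega_{i,j,p,r}(t)=\frac{1}{nr}\,e_{j+1}^\top\mathbf G_{p,r}(t)^{-1}\rho_p(u_i)K(u_i),$$
where $e_{j+1}$ is the $(j+1)$th unit vector. Least squares fits polynomials exactly, so for every polynomial $P$ of degree at most $p$,
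$$\sum_i\omega_{i,j,p,r}(t)P(X_i)=r^jP^{(j)}(t)/j!.\tag{1}$$

Let $v_i=\omega_{i,0,1,h}(0)$ be the local linear weights. The robust weights are $w_i=v_i-c_i$, where the Taylor-expansion-based (TR) and difference-based (DR) corrections are
$$c_i^{\rm TR}=\omega_{i,2,2,b}(0)\sum_kv_k(X_k/b)^2,\qquad c_i^{\rm DR}=\sum_kv_k\{\omega_{i,0,2,b}(X_k)-\omega_{i,0,2,b}(0)\}.$$
The weights $W^\star_{i,h,b}$ and $W^\diamond_{i,h,b}$ of FGHQ equal these $w_i$ times $n\det\mathbf G_{1,h}(0)$, a common factor that does not affect the EL constraint.

For scalars or vectors $z=(z_1,\dots,z_n)$, define
$$L(z)=\inf\Big\{-2\sum_i\log(np_i)\ \Big|\ p_i>0,\ \sum_ip_i=1,\ \sum_ip_iz_i=0\Big\},$$
with $\inf\emptyset=\infty$. The robust EL ratios $l_{\rm TR}(\theta)$ and $l_{\rm DR}(\theta)$ are $L(z)$ with $z_i=w_i(Y_i-\theta)$.

### 2.2 Regularity conditions

The first five conditions are those of FGHQ.

**Condition 1.** $E(\varepsilon_i^4)<\infty$.

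**Condition 2.** The functions $f$ and $\sigma^2$ are continuous and bounded away from zero, and $m$ is $C^3$ near $0$.

**Condition 3.** $K$ is a bounded symmetric density with support $[-1,1]$.

**Condition 4.** The quantities $h$, $b^2\log n$, $nh^5b^2$ and $nh^3b^4$ tend to zero. Also $nh\to\infty$, and $n^{\epsilon-1}b\to\infty$ for some $\epsilon\in(1,3/2)$.

**Condition 5.** $h/b\to\kappa\in[0,1]$.

Condition 4 implies $nb^2\to\infty$. We add the following provisos.

**Condition 6.** (i) $E\{\varepsilon_i^4K^4(X_i/h)\}=o(nh^2)$. (ii) For the DR weights only, either $K$ has bounded variation or $nhb^6\to0$.

When $\kappa>0$, Condition 6 follows from Conditions 1–5, since then $nh^2\asymp nb^2\to\infty$ and $nhb^6\asymp nh^3b^4\to0$. For any $\kappa$, part (i) holds if $E(\varepsilon_i^4\mid X_i=x)$ is bounded near $0$. Part (ii) holds for the uniform, triangular and Epanechnikov kernels, among others.

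## 3 Methodology

Throughout, $C$ is a positive constant that may change from line to line, and $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are the usual norms on $\mathbb R^n$.

### 3.1 A two-sided bound for the ratio

We first remove the constraint $\sum_ip_i=1$. Let $\phi(q)=2(q-1-\log q)\ge0$. If $q_i=\gamma np_i$ with $\gamma>0$ and $\sum_ip_i=1$, then $\sum_i\phi(q_i)=n\phi(\gamma)-2\sum_i\log(np_i)$, which is smallest at $\gamma=1$. Hence
$$L(z)=\inf\Big\{\sum_i\phi(q_i)\ \Big|\ q_i>0,\ \sum_iq_iz_i=0\Big\}.\tag{2}$$

**Lemma 1.** *For nonzero $z\in\mathbb R^n$, put $U=\sum_iz_i/\|z\|_2$ and $\delta=|U|\,\|z\|_\infty/\|z\|_2$.*

*(a) $L(z)\ge|U|-1/2$.*

*(b) If $\delta\le1/2$, then $|L(z)-U^2|\le2\delta U^2$.*

**Remark 3.1.** Part (b) is a scalar inequality of the type in Lemma 5.2 of Peng and Schick (2013), who verify a convex hull condition and then analyze the multiplier. Here the upper bound comes from the Euclidean likelihood weights, and the lower bound from weak duality.

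### 3.2 Size of the robust weights

With RDD in mind, we allow the weights to be computed from the observations in a set $J$, which is $\mathbb R$, $[0,\infty)$ or $(-\infty,0)$. All other observations receive weight zero.

**Lemma 2.** *Assume Conditions 3–5, and let $f$ be bounded above and away from zero near $0$. For either correction, (a)–(c) hold on an event $\mathcal E_n$ that depends only on the $X_i$ and has probability tending to one.*

*(a) $|v_i|\le CK(X_i/h)/(nh)$, $\ |c_i|\le CI(|X_i|\le h+b)/(nb)$, and $\|v\|_1+\|c\|_1\le C$.*

*(b) $\sum_iw_iP(X_i)=P(0)$ for every polynomial $P$ of degree at most two.*

*(c) $C^{-1}\le nh\|w\|_2^2\le C$.*

*(d) Moreover, $\|c\|_1=O_P(h/b)$ for TR, and also for DR if $K$ has bounded variation.*

**Remark 3.2.** The lower bound in (c) takes the place of the variance calculations. It shows that $c$ cannot cancel $v$, and uses only the sizes and supports of the weights and the identities $\sum_iw_i=\sum_iv_i=1$. Part (d) is needed only when $\kappa=0$.

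### 3.3 Wilks' theorem

**Theorem 1.** *Assume Conditions 1–5. If $\kappa=0$, assume also Condition 6. Then*
$$l_{\rm TR}\{m(0)\}\xrightarrow{\mathcal D}\chi_1^2\qquad\text{and}\qquad l_{\rm DR}\{m(0)\}\xrightarrow{\mathcal D}\chi_1^2.$$

Theorem 2 of FGHQ is this statement with the extra hypothesis $m^{(2)}(0)\ne0$ and without Condition 6. In that form it is false.

**Theorem 2.** *There are models with $\kappa=0$ and $m^{(2)}(0)\neq0$, satisfying Conditions 1–5, in which respectively*

*(a) Condition 6(ii) holds and $l_{\rm TR}\{m(0)\}\to0$ in probability;*

*(b) Condition 6(i) holds and $l_{\rm DR}\{m(0)\}\to\infty$ in probability along a subsequence.*

**Remark 3.3.** The two examples correspond to two steps in Appendix A of FGHQ. One step uses $E\{\varepsilon_i^4K^4(X_i/h)\}=O(h)$, which is stronger than Condition 6(i) and does not follow from Condition 1. The other treats a pilot bias of order $b^3$ as $o\{(nh)^{-1/2}\}$. This requires either $nhb^6\to0$ or a cancellation such as Lemma 2(d).

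## 4 Regression discontinuity designs

Let $w^+$ and $w^-$ be the TR or DR weights computed from $J=[0,\infty)$ and $J=(-\infty,0)$. Let $\mu_\pm$ be the one-sided limits of $E(Y\mid X=x)$ at the cutoff $0$.

### 4.1 Sharp RDD

The target is $\tau_{\rm S}=\mu_+-\mu_-$. Given a parameter set $\mathcal A$, the ratio is
$$l_{\rm S}(\theta)=\inf_{a\in\mathcal A}L(z),\qquad z_i=\big(w_i^+(Y_i-\theta-a),\ w_i^-(Y_i-a)\big)^\top.$$

### 4.2 Fuzzy RDD

Let $T_i\in\{0,1\}$ be the treatment, and let $\mu_{T\pm}$ be the one-sided limits of $E(T\mid X=x)$. The target is $\tau_{\rm F}=(\mu_+-\mu_-)/(\mu_{T+}-\mu_{T-})$. The ratio $l_{\rm F}(\theta)$ is the infimum of $L(z)$ over $a\in\mathcal A$ and $d_\pm\in[0,1]$, where $z_i$ has the four entries
$$w_i^\pm(Y_i-\theta d_\pm-a),\qquad w_i^\pm(T_i-d_\pm).$$

### 4.3 Asymptotic properties

**Condition 7.** Near $0$, the density $f$ is continuous and positive, $\operatorname{Var}(Y\mid X=x)$ is bounded away from zero, and $E(Y^4\mid X=x)$ is bounded. On each side, $E(Y\mid X=x)$ agrees with a function that is $C^3$ near $0$. Its left limit is an interior point of $\mathcal A$.

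**Condition 8.** Condition 7 holds with $Y-\tau_{\rm F}T$ in place of $Y$. The limits $\mu_{T\pm}$ are distinct and lie in $(0,1)$.

**Theorem 3.** *Under Conditions 3–5, 6(ii) and 7, $l_{\rm S}(\tau_{\rm S})\xrightarrow{\mathcal D}\chi^2_1$ for both TR and DR.*

**Theorem 4.** *Under Conditions 3–5, 6(ii) and 8, $l_{\rm F}(\tau_{\rm F})\xrightarrow{\mathcal D}\chi^2_1$ for both TR and DR.*

**Remark 4.1.** These results correspond to Theorems 3 and 4 of FGHQ. We read their conditional fourth moment assumption as a local bound, and in the fuzzy case we state the conditions for $Y-\tau_{\rm F}T$. A lower bound on the conditional variance of this variable is absent from FGHQ, but some such assumption is needed. If $Y=\tau_{\rm F}T$ and $0\in\mathcal A$, the ratio is zero with probability tending to one.

## 5 Discussion

The EL ratio divides a weighted sum by its own Euclidean norm, so the limit of that norm never has to be found. It is enough that the bias and the individual terms are small relative to it. Accordingly, the proof of Theorem 1 under Condition 6 uses only $h=O(b)$, rather than convergence of $h/b$. It also uses only upper and lower bounds on $f$ and $\sigma^2$, rather than their continuity. Coverage error expansions need finer information than Lemma 1 provides, and we do not address them.

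## Appendix

## A Proof of Theorem 1

### A.1 Proof of Lemma 1

Write $S=\sum_iz_i$. For $|u|\le1/2$ we have $|2\log(1+u)-2u+u^2|\le2|u|^3$. So whenever $|\lambda|\|z\|_\infty\le1/2$,
$$\Big|2\sum_i\log(1+\lambda z_i)-2\lambda S+\lambda^2\|z\|_2^2\Big|\le2|\lambda|^3\|z\|_\infty\|z\|_2^2.\tag{A.1}$$
The inequality $\log y\le y-1$ at $y=q_i(1+\lambda z_i)$ reads $\phi(q_i)\ge2\log(1+\lambda z_i)-2\lambda q_iz_i$. Summing over $i$ for any $q$ feasible in (2) gives
$$L(z)\ge2\sum_i\log(1+\lambda z_i).$$
By (A.1), the choice $\lambda=\operatorname{sign}(S)/(2\|z\|_2)$ gives (a).

Now take $\lambda=S/\|z\|_2^2$, so that $|\lambda|\|z\|_\infty=\delta$. The same bound gives $L(z)\ge(1-2\delta)U^2$. For this $\lambda$, the point $q_i=1-\lambda z_i$ is feasible in (2). Applying (A.1) to $-\lambda$,
$$L(z)\le-2\lambda S-2\sum_i\log(1-\lambda z_i)\le(1+2\delta)U^2.\qquad\square$$

### A.2 Proof of Lemma 2

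*Parts (a) and (b).* Let $r\in\{h,b\}$, and let $t\in J\cup\{0\}$ with $|t|\le h$. The mean of $\mathbf G_{2,r}(t)$ is
$$\int K(u)\rho_2(u)\rho_2(u)^\top f(t+ru)I(t+ru\in J)\,du.$$
The indicator equals one on all of $(0,1)$ or on all of $(-1,0)$, and $K$ has mass $1/2$ on each. So the smallest eigenvalue of the mean is at least some constant $2\zeta>0$ for large $n$.

Each entry of $nr\,\mathbf G_{2,r}(t)$ is a sum of independent bounded terms with total variance $O(nr)$. By Bernstein's inequality, $\mathbf G_{2,r}(t)$ has an eigenvalue below $\zeta$ with probability at most $Ce^{-nr/C}$. The same holds at $t=X_k$ conditionally on $X_k$, since the $k$th term changes each entry by only $O\{1/(nr)\}$.

Let $\mathcal E_n$ be the event that:

- the eigenvalues of $\mathbf G_{2,h}(0)$, of $\mathbf G_{2,b}(0)$, and of $\mathbf G_{2,b}(X_k)$ for all $X_k\in J\cap[-h,h]$, are at least $\zeta$;
- at most $Cnh$ design points lie in $[-h,h]$, and at most $Cnb$ lie in $[-h-b,h+b]$.

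The expected number of failing indices $k$ is $O(nh\,e^{-nb/C})=o(1)$, so $P(\mathcal E_n)\to1$. Note that $\mathbf G_{1,h}(0)$ is a principal submatrix of $\mathbf G_{2,h}(0)$. Thus on $\mathcal E_n$ every weight used in Section 2.1 satisfies $|\omega_{i,j,p,r}(t)|\le CK(u_i)/(nr)$, which gives (a).

By (1), both corrections satisfy $\sum_ic_iP(X_i)=\sum_kv_kP(X_k)-P(0)$ for quadratic $P$. This is (b).

*Part (c).* By (a), $\|w\|_2^2\le\|w\|_1\|w\|_\infty\le C/(nh)$. Since $\sum_iw_i=1$ and $w$ has at most $Cnb$ nonzero entries, the Cauchy–Schwarz inequality gives $1/(nb)\le C\|w\|_2^2$. Hence $\|c\|_2^2\le C/(nb)\le C\|w\|_2^2$. The same inequality applied to $v$ now gives
$$(nh)^{-1/2}\le C\|v\|_2\le C(\|w\|_2+\|c\|_2)\le C\|w\|_2.$$

*Part (d).* For TR, the definition gives $|c_i|\le C(h/b)^2/(nb)$, so $\|c\|_1\le C(h/b)^2$.

For DR, put $K_j(u)=u^jK(u)$ and
$$\Delta(t)=\frac1{nb}\sum_{i}\sum_{j=0}^4\big|K_j\{(X_i-t)/b\}-K_j(X_i/b)\big|.$$
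The entries of $K\rho_2$ and $K\rho_2\rho_2^\top$ are among the $K_j$. Therefore the identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$ shows that, on $\mathcal E_n$ and for $X_k\in J\cap[-h,h]$,
$$\sum_i|\omega_{i,0,2,b}(X_k)-\omega_{i,0,2,b}(0)|\le C\Delta(X_k).$$
Each $K_j$ has bounded variation, so $\int|K_j(u-y)-K_j(u)|\,du\le C|y|$. For $|X_k|\le h$, separating the term $i=k$ gives
$$E\{\Delta(X_k)\mid X_k\}\le C\{h/b+1/(nb)\}\le Ch/b.$$
By Markov's inequality, $\|c\|_1\le C(nh)^{-1}\sum_{|X_k|\le h}\Delta(X_k)=O_P(h/b)$. $\square$

### A.3 Asymptotic distribution of the ratios

Condition 6 holds whatever the value of $\kappa$, as noted in Section 2.2. Work on $\mathcal E_n$, with either correction. Put $z_i=w_i\{Y_i-m(0)\}$ and $s^2=\sum_iw_i^2\sigma^2(X_i)$. By Lemma 2(c), $s^2\asymp\|w\|_2^2\asymp1/(nh)$.

*Noise.* Given the design, the $w_i\varepsilon_i$ are independent and centered. By Lemma 2(a), their Lyapunov ratio $\Lambda=s^{-4}\sum_iw_i^4E(\varepsilon_i^4\mid X_i)$ satisfies
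$$E\{\Lambda I(\mathcal E_n)\}\le\frac{C\,E\{\varepsilon_1^4K^4(X_1/h)\}}{nh^2}+\frac{Ch^2E\{\varepsilon_1^4I(|X_1|\le h+b)\}}{nb^4}\to0,$$
by Conditions 1 and 6(i) and $nb^2\to\infty$. So $\Lambda=o_P(1)$. Lyapunov's theorem, applied conditionally on the design, gives
$$s^{-1}\sum_iw_i\varepsilon_i\xrightarrow{\mathcal D}\mathcal N(0,1).\tag{A.2}$$
Also $s^{-2}\sum_iw_i^2\varepsilon_i^2$ has conditional mean $1$ and conditional variance at most $\Lambda$, while $s^{-4}\max_i(w_i\varepsilon_i)^4$ has conditional mean at most $\Lambda$. The vector with entries $z_i-w_i\varepsilon_i=w_i\{m(X_i)-m(0)\}$ has Euclidean norm at most $Cbs=o(s)$. Hence
$$\|z\|_2/s=1+o_P(1),\qquad\|z\|_\infty/s=o_P(1).\tag{A.3}$$

*Bias.* Let $B=\sum_iw_i\{m(X_i)-m(0)\}$. By Lemma 2(b), only the remainder of the quadratic Taylor expansion of $m$ contributes, so
$$|B|\le C\sum_i(|v_i|+|c_i|)|X_i|^3\le C(h^3+b^3\|c\|_1).$$
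This is always $O(b^3)$, and it is $O_P(hb^2)$ when Lemma 2(d) applies. So either $nhb^6\to0$ or $nh^3b^4\to0$, as appropriate under Condition 6(ii), gives
$$B=o_P(s).\tag{A.4}$$

Since $\sum_iz_i=\sum_iw_i\varepsilon_i+B$, (A.2)–(A.4) give $U\xrightarrow{\mathcal D}\mathcal N(0,1)$ and $\delta=o_P(1)$ in Lemma 1. Therefore $L(z)=U^2+o_P(1)\xrightarrow{\mathcal D}\chi_1^2$. $\square$

## B Proof of Theorem 2

In both examples $X$ takes values in $[-1/2,1/2]$, and the bandwidths satisfy Conditions 4 and 5 with $\epsilon=7/5$ and $\kappa=0$. We keep the notation of Section A.3.

### B.1 Part (a)

Let $X$ and $K$ be uniform, $m(x)=x+x^2$, $h=n^{-2/3}$ and $b=n^{-1/3}$. Given $X=x\ne0$, let $\varepsilon$ equal each of $\pm|x|^{-1/3}$ with probability $|x|^{2/3}/2$, and $0$ otherwise. Then $\sigma^2=1$ and $E\varepsilon^4=E|X|^{-2/3}<\infty$.

With probability at least $1-2nh^{5/3}\to1$, every error with $|X_i|\le h$ vanishes. Since $B=0$ by Lemma 2(b), on this event
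$$\sum_iz_i=-\sum_ic_i\varepsilon_i=O_P(\|c\|_2)=O_P\{(h/b)^2(nb)^{-1/2}\}=O_P(n^{-1}).$$
Uniformly over $|X_i|\le h$, we have $w_i=\{1+o_P(1)\}/(2nh)$. The number of points with $h/2\le|X_i|\le h$ is of order $nh$. So, with probability tending to one, $\|z\|_2^2\ge h/(Cn)=n^{-5/3}/C$.

Thus $U=O_P(n^{-1/6})$. As $\delta\le|U|$, Lemma 1(b) gives $L(z)=o_P(1)$. $\square$

### B.2 Part (b)

We make $K$ and $f$ oscillate in resonance, using lacunary series of Weierstrass type. Choose a smooth odd function $\psi$, supported in $\{1/4\le|u|\le3/4\}$, with $|\psi|\le1$ and
$$\int u\,\psi(u)\,du=\int u^3\psi(u)\,du=0\ne\int u^5\psi(u)\,du.$$
With $M_j=2^{j!}$, define on $[-1,1]$ and $[-1/2,1/2]$ respectively
$$K(u)=\frac12+\sum_{j\ge3}2^{-j}\cos(\pi M_j^3u),\qquad f(x)=1+\sum_{j\ge3}2^{-j}\cos(\pi M_j^4x)\psi(M_jx).$$
Both are continuous densities bounded away from zero on these intervals, and $K$ is symmetric.

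Take $m(x)=x^2+x^3$, standard normal errors independent of $X$, $h=n^{-1/3}$ and $b=n^{-1/12}$. Consider the subsequence $n=M^{12}$ with $M=M_j$, on which $h=M^{-4}$ and $b=M^{-1}$.

Let $\mu_\nu=\int u^\nu K(u)\,du$. We claim that, uniformly over $|t|\le h$ and $0\le\nu\le5$,
$$\int u^\nu K(u)f(t+bu)\,du=\mu_\nu+\tfrac12\,4^{-j}\cos(\pi t/h)\int u^\nu\psi(u)\,du+O(1/M).\tag{B.1}$$
In the series for $f(t+bu)$, the terms with index below $j$ vanish for $|u|\le1$. Those with index above $j$ vanish outside a set of $u$ of length $2M^{-j}$. The $j$th term is $2^{-j}\cos(\pi t/h+\pi M^3u)\psi(u)+O(M^{-3})$. Its product with the $j$th term of $K$ has a non-oscillating part, which gives the middle term of (B.1). All remaining parts of the product with $K$ have frequency at least $\pi M^3/2$ and summable coefficients. They contribute $O(M^{-3})$ after integration by parts, which proves the claim.

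Since $nb=M^{11}$, Bernstein's inequality shows that the sample moments $(nb)^{-1}\sum_iu_i^\nu K(u_i)$ also satisfy (B.1), with error $O_P(1/M)$. This holds simultaneously at $t=0$ and at all $t=X_k\in[-h,h]$.

By (1), the pilot bias at these points is
$$\beta(t):=\sum_i\omega_{i,0,2,b}(t)m(X_i)-m(t)=b^3\sum_i\omega_{i,0,2,b}(t)u_i^3.$$
In (B.1) only the fifth moment is perturbed. The first row of $\mathbf G_{2,b}(t)^{-1}$ is therefore $(\mu_4,0,-\mu_2)/(\mu_4-\mu_2^2)+O_P(1/M)$, and
$$\beta(t)=b^3\{\gamma4^{-j}\cos(\pi t/h)+O_P(1/M)\},\qquad\gamma=-\frac{\mu_2\int u^5\psi(u)\,du}{2(\mu_4-\mu_2^2)}\ne0.$$

The definition of $c^{\rm DR}$ gives $B=\sum_kv_k\{\beta(0)-\beta(X_k)\}$. By the law of large numbers, $\sum_kv_k\cos(\pi X_k/h)$ tends in probability to $\int K(u)\cos(\pi u)\,du=0$. Hence
$$\sqrt{nh}\,|B|=|\gamma|\,4^{-j}M_j\{1+o_P(1)\}\to\infty.$$
Statements (A.2) and (A.3) did not use Condition 6(ii), so they still hold. Thus $|U|\to\infty$ in probability, and Lemma 1(a) completes the proof. $\square$

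## C Proofs of Theorems 3 and 4

*Sharp RDD.* Put $t=a-\mu_-$ and $z_i^\pm(t)=w_i^\pm(Y_i-\mu_\pm-t)$. The vectors $w^+$ and $w^-$ have disjoint supports, so the minimization in (2) separates:
$$l_{\rm S}(\tau_{\rm S})=\inf_{t\in\mathcal A-\mu_-}\big[L\{z^+(t)\}+L\{z^-(t)\}\big].$$
Under Condition 7, Lemma 2 and Section A.3 apply on each side. Write $s_\pm$ for the two values of $s$, and put $\eta=(nh)^{-1/2}$ and $S_\pm=\sum_iz_i^\pm(0)=O_P(\eta)$. Then
$$\sum_iz_i^\pm(t)=S_\pm-t,\qquad\|z^\pm(t)-z^\pm(0)\|_2\le C\eta|t|.$$
Two facts follow for any data-dependent $t$, using outer probability if $t$ is not measurable.

1. If $t=O_P(\eta)$, then (A.3) and Lemma 1(b) give $L\{z^\pm(t)\}=(S_\pm-t)^2/s_\pm^2+o_P(1)$.
2. If $L\{z^+(t)\}=O_P(1)$, then Lemma 1(a) gives $|S_+-t|\le O_P(\eta)(1+|t|)$. Since $\eta\to0$, this forces $t=O_P(\eta)$.

The quadratic $\sum_\pm(S_\pm-t)^2/s_\pm^2$ has minimum
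$$Q=(S_+-S_-)^2/(s_+^2+s_-^2)=O_P(1),$$
attained at a convex combination $\hat t$ of $S_+$ and $S_-$. Thus $\hat t=O_P(\eta)$, and $\hat t\in\mathcal A-\mu_-$ with probability tending to one. Fact 1 gives $l_{\rm S}(\tau_{\rm S})\le Q+o_P(1)$.

By Fact 2, any $t$ that attains the infimum to within $1/n$ is then $O_P(\eta)$. So Fact 1 also gives $l_{\rm S}(\tau_{\rm S})\ge Q-o_P(1)$.

Finally, the Lyapunov ratio of the weights $w^+-w^-$ is at most the sum of the two one-sided ratios. Together with (A.4), this gives $Q\xrightarrow{\mathcal D}\chi^2_1$.

*Fuzzy RDD.* Let $\widetilde Y_i=Y_i-\tau_{\rm F}T_i$, whose regression function has no jump at $0$. At $\theta=\tau_{\rm F}$, the four constraints in (2) are equivalent to
$$\sum_iq_iw_i^\pm(\widetilde Y_i-a)=0,\qquad\sum_iq_iw_i^\pm(T_i-d_\pm)=0.$$
Dropping the second pair leaves the sharp problem for $\widetilde Y$ at $\theta=0$. Hence $l_{\rm F}(\tau_{\rm F})\ge Q-o_P(1)$, with $Q$ computed from $\widetilde Y$.

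For the reverse inequality, take the feasible point $q$ of Section A.1 on each side, at $t=\hat t$. It satisfies the first pair of constraints, has cost $Q+o_P(1)$, and obeys $\max_i|q_i-1|=o_P(1)$. The second pair holds with
$$d_\pm=\sum_iq_iw_i^\pm T_i\Big/\sum_iq_iw_i^\pm.$$
By Lemma 2, the weights $w^\pm$ sum to one, have shrinking support, and satisfy $\|w^\pm\|_1\le C$ and $\|w^\pm\|_2\to0$. Therefore $d_\pm=\mu_{T\pm}+o_P(1)$, which lies in $[0,1]$ with probability tending to one. It follows that $l_{\rm F}(\tau_{\rm F})=Q+o_P(1)\xrightarrow{\mathcal D}\chi_1^2$. $\square$

## References

Armstrong, T. B. and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica* 86, 655–683.

Calonico, S., Cattaneo, M. D. and Farrell, M. H. (2018). On the effect of bias estimation on coverage accuracy in nonparametric inference. *Journal of the American Statistical Association* 113, 767–779.

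Calonico, S., Cattaneo, M. D. and Titiunik, R. (2014). Robust nonparametric confidence intervals for regression-discontinuity designs. *Econometrica* 82, 2295–2326.

Chen, S. X. and Qin, Y. S. (2000). Empirical likelihood confidence intervals for local linear smoothers. *Biometrika* 87, 946–953.

Duchi, J. C., Glynn, P. W. and Namkoong, H. (2021). Statistics of robust optimization: a generalized empirical likelihood approach. *Mathematics of Operations Research* 46, 946–969.

Fang, Q., Guo, S., Hong, Y. and Qiao, X. (2025). On robust empirical likelihood for nonparametric regression with application to regression discontinuity designs. arXiv:2504.01535.

Hjort, N. L., McKeague, I. W. and Van Keilegom, I. (2009). Extending the scope of empirical likelihood. *Annals of Statistics* 37, 1079–1111.

Namkoong, H. (2026). Empirical likelihood for nonsmooth functionals. arXiv:2603.27743.

Otsu, T., Xu, K.-L. and Matsushita, Y. (2015). Empirical likelihood for regression discontinuity design. *Journal of Econometrics* 186, 94–112.

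Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. *Biometrika* 75, 237–249.

Owen, A. B. (2001). *Empirical Likelihood*. Chapman and Hall/CRC.

Peng, H. and Schick, A. (2013). Empirical likelihood approach to goodness of fit testing. *Bernoulli* 19, 954–981.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
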